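\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\codim{\operatorname{codim}}
\def\Def{\operatorname{Def}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}

\title{Deformations of $K$-equivalences with one exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
C.-L. Wang conjectured that $K$-equivalent projective manifolds have the same local moduli. We prove that one variety follows the other in every projective deformation over a complete discrete valuation ring, provided that the normalized graph of the $K$-equivalence has irreducible exceptional locus. The dimension and the characteristic are arbitrary. We assume neither a common contraction, nor positivity of the canonical class, nor smoothness of the graph or of the centers. When $H^2(X,\cO_X)=0$, it follows that the two varieties have isomorphic reduced deformation spaces, and that one lifts to characteristic zero if and only if the other does. These results are deduced from a criterion, in terms of rational curves, for an arbitrary small modification to deform.
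\end{abstract}
\maketitle

\section{Introduction}

A birational map $\phi\colon X\dashrightarrow X'$ of smooth projective varieties is a \textsl{$K$-equivalence} if $p^*K_X=q^*K_{X'}$, where $p\colon\Gamma\to X$ and $q\colon \Gamma\to X'$ are the projections from the normalized graph. Such a map identifies open subsets $U\subseteq X$ and $U\subseteq X'$ whose complements $Z$ and $Z'$ have codimension at least two. We take $U$ as large as possible and call $E=p^{-1}(Z)=q^{-1}(Z')$ the \textsl{exceptional locus}. A deformation of $X$ restricts to a deformation of $U$, and the latter extends to $X'$ in at most one way. Along components of $Z'$ of codimension two, the existence of an extension is a real question. For minimal threefolds it has the following answer:

\begin{theorem}[{Koll\'ar--Mori \cite[\S\S11--12]{KM}}]\label{KMthm}
Birational smooth complex projective threefolds with nef canonical class have isomorphic local deformation spaces.
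\end{theorem}

The proof factors $\phi$ into flops and performs each flop in families. Wang proposed that the conclusion holds in general:

\begin{conjecture}[{Wang \cite[\S4.3]{Wang}}]\label{conj}
$K$-equivalent smooth projective varieties have canonically isomorphic local moduli spaces.
\end{conjecture}

Birational hyperk\"ahler manifolds were treated by Huybrechts \cite{Huy}. De Fernex and Hacon \cite{dFH} extend steps of the minimal model program from the central fiber of a one-parameter family in characteristic zero. Hacon and Witaszek \cite{HW} show that birational terminal $\mathbb Q$-factorial Calabi-Yau threefolds in characteristic $p>5$ lift to characteristic zero together, assuming the existence of log resolutions. For arbitrary birational maps, liftability is not preserved \cite{LS}. The positive results just mentioned use a contraction or the positivity of an adjoint divisor, and the definition of $K$-equivalence provides neither. In another direction, the \textsl{simple} $K$-equivalences, for which $p$ and $q$ are both blowups of smooth irreducible centers, have been studied through their explicit structure \cite{Li,Kan}.

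We prove the following, over an algebraically closed field $k$ of any characteristic. For a divisor $M$ on $X$ with transform $M'$ on $X'$, the divisor $p^*M-q^*M'$ is supported on $E$ and depends only on the class of $M$. Let $\Lambda\subseteq\operatorname{Pic}X$ be the subgroup on which it vanishes. Thus $\phi$ is a $K$-equivalence exactly when $K_X\in\Lambda$.

\begin{theorem}\label{main}
Let $\phi\colon X\dashrightarrow X'$ be a $K$-equivalence. Suppose that $E$ is irreducible or, more generally, that
\begin{itemize}
\item[$(*)$] $Z$ and $Z'$ are irreducible, and every rational curve on $X$ orthogonal to $\Lambda$ is contained in $Z$.
\end{itemize}
Let $R$ be a complete discrete valuation ring with residue field $k$, and let $\cX$ be a smooth projective $R$-scheme with special fiber $X$. Then there is a smooth proper formal $R$-scheme with special fiber $X'$ which agrees over $U$ with the formal completion of $\cX$. It is projective if $H^2(X,\cO_X)=0$.
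\end{theorem}

\begin{remark}
Simple $K$-equivalences, such as ordinary and Mukai flops, have irreducible $E$. The theorem also allows $\Gamma$, $E$, $Z$ and $Z'$ to be arbitrarily singular, and the fibers of $E$ over $Z$ and $Z'$ to jump in dimension. Already for Reid's pagodas, $E$ is irreducible while $\Gamma$ is singular.
\end{remark}

As a consequence, we get Conjecture~\ref{conj} for these maps at the level of reduced spaces:

\begin{corollary}\label{maincor}
Let $\phi\colon X\dashrightarrow X'$ be a $K$-equivalence with $E$ irreducible, and suppose that $H^2(X,\cO_X)=0$. Then the miniversal deformation rings of $X$ and $X'$, over $k$ or over the Witt vectors of $k$, are isomorphic modulo nilpotents. In particular:
\begin{itemize}
\item[\rm(i)] If $k=\mathbb C$, the reduced Kuranishi spaces of $X$ and $X'$ are isomorphic.
\item[\rm(ii)] If $\operatorname{char}k>0$, then $X$ lifts to characteristic zero $\iff$ $X'$ does.
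\end{itemize}
\end{corollary}

Theorem~\ref{main} rests on a statement which does not involve $K$-equivalence. Roughly, a collection of rational curves on $X$ is \textsl{stable} if it is closed under deformation and under those degenerations which continue to meet it (Definition~\ref{defstable}).

\begin{theorem}\label{criterion}
Let $\phi\colon X\dashrightarrow X'$ be a birational map of smooth projective varieties which is an isomorphism in codimension one. Suppose that there is a stable collection $\cS$ of rational curves on $X$ such that
\begin{itemize}
\item[\rm(i)] $K_X\cdot C\le 0$ for all $C\in\cS$;
\item[\rm(ii)] for every $\eta\in Z'$ of codimension two in $X'$, the rational curves in $p(q^{-1}(\bar\eta))$ belong to $\cS$.
\end{itemize}
Then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

\begin{remark}
The rational curves whose classes lie in a given face of $\overline{NE}(X)$ form a stable collection. Hence Theorem~\ref{criterion} also applies whenever $-K_X$ is nef, and to every $K$-equivalence with $K_X$ nef, using the face $K_X^\perp$. For smooth varieties, this extends the theorem of Hacon and Witaszek to all dimensions and characteristics. In Theorem~\ref{main} no such face is given, and $\cS$ has to be constructed from $\phi$.
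\end{remark}

We do not prove Conjecture~\ref{conj} in full. We do not know how to remove $(*)$. Moreover, our method counts dimensions in a projective family, so it does not reach nonprojective deformations or the nilpotent structure of the deformation space.

The idea is to test the deformation of $U$ against families of discs in $\cX$. A disc in the generic fiber specializes to an arc in $X$ together with a tail of rational curves. Section~\ref{sec2} attaches to it the degree that this tail would have on $X'$ if $X'$ deformed. Section~\ref{sec3} places every disc in a finite-dimensional family and bounds the canonical degree of the tails over generic points of the special fiber. In Section~\ref{sec4} we conclude that there are no such tails, and we obtain Theorem~\ref{criterion} by a depth argument. Section~\ref{sec5} constructs the collection needed for Theorem~\ref{main}.

Several ingredients are borrowed. The finite-dimensional families are a variant of Drinfeld's model for arc spaces \cite{Dr}. Recording a tail only as a base point is familiar from the theory of quasimaps, and the induction on the degree of a tail is in the spirit of Mori's bend and break. Arcs entered the study of $K$-equivalence with the work of Kontsevich and Denef--Loeser (see \cite[\S3.4]{Wang}). Section~\ref{sec5} uses the quotient theorem of Campana and Koll\'ar.

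\subsection*{Notations and Conventions}
Throughout, $\phi$ is an isomorphism in codimension one but not an isomorphism, $n=\dim X$, and $\cX\subseteq\mathbb P^N_R$ is as in Theorem~\ref{main}. We write $H$ for the hyperplane class and $\varpi$ for a uniformizer of $R$. A subscript $0$ denotes a special fiber. We fix a very ample divisor $L'$ on $X'$, with transform $L$ on $X$, and set
$$F=p^*L-q^*L'.$$
Taking $L'$ general in its linear system shows that $F\geq 0$. Points and curves may be defined over any algebraically closed extension $\Omega$ of $k$. The codimension of a point of $X(\Omega)$ is that of its image in the scheme $X$. We abbreviate ``discrete valuation ring'' to DVR.

\section{Some results on discs and their tails}\label{sec2}

\subsection{Tails}
Let $V$ be a complete DVR with uniformizer $t$ and algebraically closed residue field $\kappa$, and let $S=\Spec V[[u]]$. Let $g$ be a $V$-morphism from the punctured spectrum of $S$ to a projective $V$-scheme $\mathcal W$. Its restriction to $S_0$ extends to an \textsl{arc} $\gamma\colon\Spec\kappa[[u]]\to\mathcal W_0$, and $\gamma(0)$ is the \textsl{center} of $g$.

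Resolve $g$ to $\tilde g\colon\tilde S\to \mathcal W$ by blowing up closed points. The \textsl{tail} $T$ of $g$ is the pushforward of the exceptional part of $\operatorname{div}(t)$. Equivalently, the special fiber of the closure of the graph of $g$ is, as a cycle, the graph of $\gamma$ plus $T$. In particular $T$ is independent of the resolution and is unchanged by extension of $V$. If $T\ne 0$, its support is a connected union of rational curves containing the center.

Let $D$ be a Cartier divisor on $\mathcal W$ whose support does not contain the arc. Then $g^*D$ extends to a divisor on $S$ which is finite over $V$. Intersecting $\tilde g^*D$ with $\operatorname{div}(t)$ gives
\begin{equation}\label{conserve}
\deg_V(g^*D)=\ord_\gamma D+D\cdot T.
\end{equation}

\subsection{The degree of a disc}
\begin{definition}
A \textsl{disc} is a morphism $\delta$ as above, where $V$ dominates $R$ and $\mathcal W=\cX_V$, whose arc $\gamma$ has generic point in $U$. The arc then lifts to $\Gamma$. The \textsl{length} and the \textsl{degree} of $\delta$ are
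$$\ell(\delta)=H\cdot T,\qquad \deg\delta=L\cdot T+\ord_\gamma F.$$
\end{definition}

A disc is given by homogeneous coordinates in $V[[u]]$ with no common zero outside the closed point. By \eqref{conserve}, its length is the least order of vanishing of their reductions in $\kappa[[u]]$. A disc of length zero has degree $\geq 0$.

\begin{lemma}\label{centerU}
Let $\delta$ be a disc of positive length with center in $U$. Suppose that $\deg\delta'\ge0$ for every disc $\delta'$ of smaller length whose tail is supported in that of $\delta$. Then $\deg\delta>0$.
\end{lemma}
\begin{proof}
After a finite extension of $V$, we can resolve $\delta$ by blowing up only smooth points of the successive special fibers. Indeed, by Weierstrass preparation we may assume that each nonzero coordinate is a product of a unit, a power of $t$, and factors $u-\alpha$. For each such $\alpha$, the least Gauss valuation of the coordinates on the ball $|u-\alpha|\le|t|^r$ is a piecewise linear function of $r$, with finitely many rational breaks. After a ramified extension the breaks are integers. It then suffices to blow up many times at the closed point of each section $u=\alpha$.

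The special fiber of $\tilde S$ is now a reduced tree. Let $\mathcal T$ be the largest connected subtree which contains the strict transform of $S_0$ and all of whose components have image meeting $U$. For an exceptional component $C$ of $\mathcal T$,
$$L\cdot C=L'\cdot C+\sum_{x\in C}\ord_xF.$$
The other components form subtrees attached at points $x_j$ of exceptional components of $\mathcal T$. Each of these subtrees contracts to a point at which the surface is smooth over $V$. It therefore carries the tail of a disc $\delta_j$, whose arc is the germ of $\mathcal T$ at $x_j$. Since $F\ge 0$,
$$\deg\delta\ \geq\ \sum_{C\subseteq\mathcal T}L'\cdot C+\sum_j\deg\delta_j.$$
Some exceptional $C\subseteq\mathcal T$ is not contracted in $X$. Otherwise they would all map to the center, every adjacent component would meet $U$ and lie in $\mathcal T$, and the tail would be zero. Thus the first sum is positive, and $\ell(\delta_j)<\ell(\delta)$ for all $j$.
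\end{proof}

\subsection{Stable collections}
Let $C$ be a rational curve on $X$ defined over the fraction field of a DVR containing $k$. We call the geometric special fiber $C_0$ of its closure a \textsl{specialization} of $C$. Its components are rational curves.

\begin{definition}\label{defstable}
A collection $\cS$ of rational curves on $X$, membership in which is unaffected by extension of $\Omega$, is \textsl{stable} if for every specialization $C_0$ of a rational curve $C$:
\begin{itemize}
\item[(a)] if all components of $C_0$ belong to $\cS$, then $C\in \cS$;
\item[(b)] if $C\in\cS$ and $C_0$ meets a member of $\cS$, then all components of $C_0$ belong to $\cS$.
\end{itemize}
A tail \textsl{lies in $\cS$} if all of its components do.
\end{definition}

\section{Finite-dimensional families of discs}\label{sec3}

\subsection{The construction}\label{construction}
Let $\cY\subseteq\mathbb A^{N+1}_R$ be the affine cone over $\cX$, and let $\cY^\circ$ be the complement of the vertex section. Fix a point $\theta$ of the scheme $U$ and an open neighborhood $U_1\subseteq U$ of $\theta$. After moving $L'$ and shrinking $U_1$, we assume that $L$ does not meet $U_1$.

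Choose linear coordinates $x=(x_0,\dots,x_n)$, $y=(y_1,\dots,y_l)$ so that $x$ defines a finite morphism $\cX\to\mathbb P^n_R$ which is \'etale at $\theta$. Its ramification divisor satisfies
\begin{equation}\label{ram}
\cR\sim K_{\cX/R}+(n+1)H.
\end{equation}
Choose forms $P=(P_1,\dots,P_l)$ in the ideal $I_\cY$ such that $J=\partial P/\partial y$ is invertible at $\theta$. They generate $I_\cY$ at $\theta$. So there is a form $h$ of positive degree, nonzero at $\theta$ and vanishing on $X- U_1$, with $hI_\cY\subseteq(P)$. Set
$$\Delta=h\det J,\qquad J^*=h\operatorname{adj}J.$$
Then $JJ^*=J^*J=\Delta$, and $\cR\le\operatorname{div}\Delta$ on $\cX$.

Fix $e\geq1$ and $d\geq 2e$. For an $R$-algebra $A$, let $\cN(A)=\cN_{d,e}(A)$ be the set of triples $(w,x,y)$ of the following kind. The polynomial $w\in A[u]$ is monic of degree $e$, the entries of $x$ are polynomials of degree $\le d$, and the entries of $y$ lie in the $w$-adic completion of $A[u]$. We require that $(x,y)$ be a point of $\cY$ and that $\Delta(x,y)$ generate the ideal $(w)$.

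\begin{lemma}\label{represent}
$\cN$ is a scheme of finite type over $R$. There are an \'etale neighborhood $\cC\to\mathbb A^1_\cN$ of $\Sigma=\{w=0\}$ and a morphism $f\colon\cC\to\cY$ inducing the universal $(x,y)$, with $f^{-1}\{\Delta=0\}=\Sigma$.
\end{lemma}
\begin{proof}
Write $y=\bar y+w^2v$ with $\deg\bar y<2e$. Taylor's formula shows that
\begin{equation}\label{cond}
\Delta(x,\bar y)=w\epsilon\quad\text{with $\epsilon$ invertible modulo $w$},\qquad (J^*P)(x,\bar y)=w^3r
\end{equation}
for some vector of polynomials $r$. These are locally closed conditions on $(w,x,\bar y)$. If they hold, then
$$J^*(x,\bar y)\,P(x,\bar y+w^2v)=w^3\bigl(r+\epsilon v+w\,g(v)\bigr)$$
for a polynomial map $g$. The equations $r+\epsilon v+wg(v)=0$ have a unique solution modulo $w$, and near it they define an \'etale neighborhood $\cC$ of $\Sigma$. Shrink $\cC$ so that $\epsilon$ and $\Delta(x,y)/w$ are units. As $w$ is a nonzerodivisor on $\cC$, multiplying by $J(x,\bar y)$ gives $P(x,y)=0$. As $h(x,y)$ is also a nonzerodivisor, $(x,y)$ is a point of $\cY$. Hence \eqref{cond} represents $\cN$.
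\end{proof}

\begin{lemma}\label{approx}
Let $A$ be a complete Noetherian local $R$-algebra and let $(x,y)\in\cY(A[[u]])$. Suppose that $\Delta(x,y)$ is a unit times a distinguished polynomial $w$ of degree $e\ge1$. Then for every $m\geq3$ there is a point $(w,\tilde x,\tilde y)\in\cN_{me,e}(A)$ with $(\tilde x,\tilde y)\equiv(x,y)\bmod w^{m-1}$. The two tuples generate the same ideal $I$ and agree modulo $\mathfrak mI$, where $\mathfrak m$ is the maximal ideal of $A[[u]]$.
\end{lemma}
\begin{proof}
Let $\tilde x$ be the remainder of $x$ modulo $w^m$. Then $\Delta(\tilde x,y)=w\epsilon$ with $\epsilon$ a unit, and
$$J^*(\tilde x,y)P(\tilde x,y+w^{m-1}v)=w^m\bigl(r+\epsilon v+w^{m-2}g(v)\bigr).$$
Solve for $v$ as before. For the last statement, $w\in I$ because $\Delta$ has positive degree, and so $w^{m-1}\in \mathfrak mI$.
\end{proof}

Consider a point of $\cN$ with values in a field $\mathbf K$ containing the roots of $w$. For each root $a$, let $\ell_a$ be the order of vanishing of $(x,y)$ at $a$; it equals that of $x$. We call $a$ a \textsl{base point} if $\ell_a>0$. Put
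$$\ell=\sum_a\ell_a,\qquad (x,y)=\prod_a(u-a)^{\ell_a}\cdot(x^\circ,y^\circ).$$
Then $\gamma_a(s)=(x^\circ,y^\circ)(a+s)$ is an arc in $\cY^\circ$, and we use the same letter for its image in $\cX$. Let $c_a\in\cX(\mathbf K)$ be its center and let $\rho_a=\ord_{\gamma_a}\cR$. Finally, let $\mathcal V$ be the vector space of tuples $(\dot x,(\nu_a))$, where $\dot x\in\mathbf K[u]^{n+1}$ has degree $\le d-\ell$ and $\nu_a$ is a section of $\gamma_a^*T_{\cY^\circ/R}$ with $dx(\nu_a)=\dot x(a+s)$.

\begin{lemma}\label{linear}
$\dim\mathcal V=(n+1)(d-\ell+1)-\sum_a\rho_a$, and the map $\mathcal V\to\bigoplus_aT_{\cY^\circ/R,\gamma_a(0)}$ given by $(\nu_a(0))$ is surjective.
\end{lemma}
\begin{proof}
The map $dx\colon\gamma_a^*T_{\cY^\circ/R}\to\mathbf K[[s]]^{n+1}$ is injective with cokernel of length $\rho_a$. Since $\cR\le\operatorname{div}\Delta$, the multiplicity of $a$ as a root of $w$ is at least $\ell_a+\rho_a$. Hence $\ell+\sum(\rho_a+1)\le 2e\le d$. So polynomials of degree $\le d-\ell$ surject onto $\bigoplus_a\mathbf K[[s]]/(s^{\rho_a+1})$, and both statements follow.
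\end{proof}

\begin{lemma}\label{smooth}
The open subscheme $\cN^\circ\subseteq\cN$ where there are no base points is smooth over $R$, of relative dimension $(n+1)(d+1)-\sum\rho_a$.
\end{lemma}
\begin{proof}
We check the lifting criterion for a small extension of Artin local $R$-algebras with algebraically closed residue field $\mathbf K$. Lift each of the arcs, using the smoothness of $\cY^\circ$, and lift the polynomial vector $x$. The two lifts of $x$ differ by an element of $\bigoplus_a\mathbf K[[s]]^{n+1}$. By the previous proof, this is the sum of a polynomial vector of degree $\le d$ and an element of the image of $dx$. So the lifts can be made to agree, and then $w$ lifts uniquely by Weierstrass preparation. The relative tangent space is $\mathcal V$.
\end{proof}

\subsection{Tails in families}
Let $\cQ$ be the normalization of an irreducible component of $\cN$ which meets $\cN^\circ$. It is flat over $R$. Let $\cQ^\circ$ be the preimage of $\cN^\circ$, and let $\rho$ be the value of $\sum\rho_a$ at the generic point. We write $\cC$, $\Sigma$ and $f$ for the pullbacks to $\cQ$. The map $f$ induces a morphism $\cC-\Sigma\to\cX$ which sends the special fiber into $U_1$.

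The closure of the graph of this morphism is flat over $\cQ^\circ$. By \cite[Th\'eor\`eme 5.2.2]{RG}, its strict transform $\mathcal G$ is flat over some blowup $\cQ'\to\cQ$ which is an isomorphism over $\cQ^\circ$. The fibers of $\cQ'\to\cQ$ are connected because $\cQ$ is normal. For a geometric point $z'$ of $\cQ'_0$, the cycle of $\mathcal G_{z'}$ is a graph plus $\sum_a\{a\}\times T_a$. We call the $T_a$ the tails at $z'$, and set
$$\deg z'=\sum_a\bigl(L\cdot T_a+\ord_{\gamma_a}F\bigr).$$

\begin{lemma}\label{family}
With notation as above:
\begin{itemize}
\item[\rm(i)] For each root $a$ at $z'$ there is a disc with arc $\gamma_a$ and tail $T_a$. Moreover, $H\cdot T_a=\ell_a$ and $\rho=\sum_a(\rho_a+\cR\cdot T_a)$.
\item[\rm(ii)] The number $\deg z'$ depends only on the image of $z'$ in $\cQ_0$. If a DVR realizes a specialization $z_1\rightsquigarrow z_2$ in $\cQ_0$, then
$$\deg z_2=\deg z_1+L'\cdot T',$$
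where $T'$ is the sum of the tails of the induced rational map from $\cC$ to $X'$ over that DVR. The total length $\sum \ell_a$ also does not decrease under specialization.
\item[\rm(iii)] Let $z\in\cQ_0-\cQ^\circ$ be a point at which $w=u^e$, and let $\cS$ be stable. If the tail at one point of $\cQ'$ over $z$ lies in $\cS$, then so do the tails at all points of $\cQ'_0$ over generizations of $z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose a complete DVR $V$, with algebraically closed residue field, joining the generic point of $\cQ'$ to $z'$. By flatness, $\mathcal G_V$ is the closure of the graph of the map on the generic fiber. Completing $\cC_V$ at $a$ gives the disc. The formulas follow from \eqref{conserve}.

(ii) Let $V$ realize a specialization $z_1'\rightsquigarrow z_2'$ in $\cQ_0'$. Enlarge $V$ so that the roots $a$ at $z_1'$ and the components of their tails are defined over its fraction field. Let $b$ run through the roots at $z_2'$. Specializing the cycle of $\mathcal G_{z_1'}$ gives
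\begin{equation}\label{special}
\sum_bT_b=\sum_a(T_a)_0+T,
\end{equation}
where $T$ is the sum of the tails of $\cC_V\dashrightarrow X$. By \eqref{conserve},
$$\sum_a\ord_{\gamma_a}L=\sum_b\ord_{\gamma_b}L+L\cdot T,\qquad \sum_a\ord_{\gamma_a}L'=\sum_b\ord_{\gamma_b}L'+L'\cdot T'.$$
Hence $\deg z_2'=\deg z_1'+L'\cdot T'$. Within a fiber of $\cQ'\to\cQ$ we have $T=T'=0$, so the degree is constant on that connected fiber. Finally, $\sum\ell_a$ is the length of a fiber of the finite $\cQ$-scheme $\Sigma\cap\{x=0\}$.

(iii) By \eqref{special} and Definition~\ref{defstable}(a), the property of having tails in $\cS$ passes to generizations in $\cQ_0'$. Along a specialization within the fiber over $z$, the tail simply specializes. It stays connected and contains the fixed center, which lies on a member of $\cS$. Applying Definition~\ref{defstable}(b) to one component at a time, we see that the property passes to these specializations as well. So it holds on the whole fiber over $z$. By properness, every point over a generization of $z$ specializes to that fiber.
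\end{proof}

\subsection{A dimension estimate}
The following is the key point.

\begin{proposition}\label{rigid}
Let $\zeta$ be a generic point of $\cQ_0$. Then, at any point of $\cQ'$ over $\zeta$,
$$\sum_aK_X\cdot T_a\ \geq\ \sum_a(\codim c_a-1).$$
\end{proposition}
\begin{proof}
Let $\mathbf K$ be obtained by adjoining the roots of $w$ to the residue field of the image of $\zeta$ in $\cN$. Its transcendence degree over $k$ is the relative dimension of $\cQ$. By Lemma~\ref{smooth}, Lemma~\ref{family}(i), \eqref{ram} and Lemma~\ref{linear}, this equals
\begin{equation}\label{dim}
(n+1)(d+1)-\rho=\dim\mathcal V-\sum_aK_X\cdot T_a.
\end{equation}
As $k$ is perfect, it is also the dimension of $\operatorname{Der}_k(\mathbf K)$.

A derivation $\partial$ acts on the coefficients of $\gamma_a$ and gives a section $\partial\gamma_a$ of $\gamma_a^*T_{\cY^\circ/R}$. Put $\nu_a=\partial\gamma_a-(\partial a)\,d\gamma_a/ds$. Then $dx(\nu_a)=(\partial x^\circ)(a+s)$. Thus we have a linear map
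$$\operatorname{Der}_k(\mathbf K)\longrightarrow\mathcal V\oplus\bigoplus_a\mathbf K,\qquad\partial\longmapsto\bigl(\partial x^\circ,(\nu_a),(\partial a)\bigr).$$
It is injective, since $\mathbf K$ is generated by the roots and the coefficients of the arcs. Next consider the map
$$\mathcal V\oplus\bigoplus_a\mathbf K\longrightarrow\bigoplus_aT_{X,c_a}$$
which sends $(\dot x,(\nu_a),(\lambda_a))$ to the images of the vectors $\nu_a(0)+\lambda_a\,(d\gamma_a/ds)(0)$. It is surjective by Lemma~\ref{linear}. The composite sends $\partial$ to $(\partial c_a)$. The vector $\partial c_a$ is tangent to the closure of $c_a$ at its generic point, and so lies in a fixed subspace of codimension $\codim c_a$. Therefore
$$\dim\operatorname{Der}_k(\mathbf K)\le\dim\mathcal V+\sum_a(1-\codim c_a).$$
Comparing with \eqref{dim} gives the result.
\end{proof}

\begin{corollary}\label{notails}
Let $\zeta$ be a generic point of $\cQ_0$. Suppose that $K_X\cdot T_a\le0$ for all $a$, and that no base point has its center in $U$. Then there are no base points at $\zeta$, and $c_a\in U$ for every root $a$.
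\end{corollary}
\begin{proof}
The center of a base point lies in $Z$, so it has codimension at least $2$. The center of any other root lies on $\{\Delta=0\}$, so it has codimension at least $1$. By Proposition~\ref{rigid}, all centers have codimension exactly $1$.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}\label{sec4}

Let $\cS$ be as in Theorem~\ref{criterion}. We first show that the degree has the sign that it would have if $X'$ deformed.

\begin{proposition}\label{positive}
If the tail of a disc $\delta$ lies in $\cS$, then $\deg\delta\geq0$. The inequality is strict if $\delta$ has positive length and center in $U$.
\end{proposition}
\begin{proof}
By Lemma~\ref{centerU}, it suffices to prove the first statement. Let $\delta$ be a counterexample of least length, given by $(x,y)\in\cY(V[[u]])$. Its length is positive. Apply \S\ref{construction} with $\theta$ the image of the generic point of its arc, and approximate $(x,y)$ as in Lemma~\ref{approx}.

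The closure of the graph is the blowup of $I$, and the map from its fiber over the closed point to $X$ depends only on the coordinates modulo $\mathfrak mI$. So the tail does not change. For $m\gg0$ the two arcs have lifts to $\Gamma$ which agree to high order, so $\ord_\gamma F$ does not change either. Thus we may assume that $\delta$ comes from a $V$-point of $\cN$. Its generic point lies in $\cN^\circ$, so it lifts to $\cQ'$ for a suitable $\cQ$. Let $z\in\cQ_0$ be the image of the closed point. Then $\deg z=\deg\delta<0$.

Let $\zeta$ be a generic point of $\cQ_0$ specializing to $z$. By Lemma~\ref{family}, the tails at $\zeta$ lie in $\cS$, their total length is at most $\ell(\delta)$, and $\deg\zeta<0$. So the disc at some root $a$ has negative degree. By minimality its length is $\ell(\delta)$, and $a$ is the only base point. By minimality again and Lemma~\ref{centerU}, $c_a\notin U$. This contradicts Corollary~\ref{notails}.
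\end{proof}

Next we construct, at a point of codimension two of $X'$, a flat cover which deforms together with its map to $U$.

\begin{proposition}\label{cover}
Let $\eta\in Z'$ have codimension two in $X'$. There are a local ring $B$, flat over $R$, and a flat local homomorphism $\cO_{X',\eta}\to B/\varpi$, with the following properties:
\begin{itemize}
\item[\rm(i)] $B/\varpi$ is Cohen-Macaulay of dimension two;
\item[\rm(ii)] the punctured spectrum of $B/\varpi$ maps to $U$, and this map lifts to a compatible system of $R$-morphisms from the punctured spectra of the rings $B/\varpi^m$ to $\cX$.
\end{itemize}
\end{proposition}
\begin{proof}
\textsl{Step 1: a point of degree zero.} Write $\widehat\cO_{X',\eta}=\kappa[[b,u]]$. The punctured spectrum maps to $U\subseteq X$. This map is given by a point $(x,y)\in\cY(\kappa[[b,u]])$, whose ideal $I$ is $\mathfrak m$-primary or trivial. Let $\theta$ be the image of the generic point of $\{b=0\}$. Take $U_1$ inside an affine neighborhood $\Spec k[g_1,\dots,g_s]$ of $\eta$ in $X'$. Since $\eta\notin U$, the series $\Delta(x,y)$ is not a unit.

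Apply Lemma~\ref{approx} with $A=\kappa[[b]]$. Each $g_i$ is a form divided by a power of $\Delta$. So for $m\gg0$ the functions $g_i(\tilde x,\tilde y)$ are regular and congruent to $g_i(x,y)$ modulo $\mathfrak m^2$. We may therefore replace $(x,y)$ by $(\tilde x,\tilde y)$: we still have a morphism $\Spec\kappa[[b,u]]\to X'$ which identifies $\kappa[[b,u]]$ with $\widehat\cO_{X',\eta}$.

We obtain a $\kappa[[b]]$-point of $\cN$. At its generic point there are no base points and all centers are in $U$. Hence it lifts to some $\cQ'$, and its generic point has degree $0$. Let $z\in\cQ_0$ be the image of the closed point. The map to $X'$ is a morphism, so it has no tail, and $\deg z=0$ by Lemma~\ref{family}(ii). The tail of the map to $X$ consists of rational curves in $p(q^{-1}(\bar\eta))$, so it lies in $\cS$.

\textsl{Step 2: the generic points.} Let $\zeta$ be a generic point of $\cQ_0$ specializing to $z$. Its tails lie in $\cS$, by Lemma~\ref{family}(iii) if $z\notin\cQ^\circ$ and trivially otherwise. By Proposition~\ref{positive}, the discs at $\zeta$ have degree $\geq0$, while $\deg\zeta\le\deg z=0$. So they all have degree $0$. By Proposition~\ref{positive} again, no base point has its center in $U$. Corollary~\ref{notails} now shows that $f$ induces a morphism from the whole fiber $\cC_\zeta$ to $U$. Moreover $\deg\zeta=\deg z$. Since $L'$ is ample, the map to $X'$ has no tail over any DVR joining $\zeta$ to $z$.

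\textsl{Step 3: the graph in $X'$.} Let $c$ be the unique point of $\Sigma$ over $z$. We work near $c$. Let $G\subseteq\cC_0\times X'$ be the reduced closure of the graph of $\cC_0-\Sigma\to X'$. We claim that $(c,\eta)$ is the only point of $G$ over $c$.

Indeed, any such point is the center of a discrete valuation of the function field of a component of $\cC_0$. Its restriction to the corresponding field $k(\zeta)$ defines a DVR joining $\zeta$ to $z$, and our point comes from the closure of the graph over this DVR. By Step 2 that closure has no tail. So the point is the center of the arc at $z$, which is $(c,\eta)$. It follows that $G\to\cC_0$ is finite near $c$, and that the points of $G$ over generizations of $c$ map to generizations of $\eta$.

\textsl{Step 4: the ring $B$.} Near $(c,\eta)$, the preimage of the closure of $\eta$ in $G$ is defined by two equations. Take a generic point of it which specializes to $(c,\eta)$. This point maps to $\eta$, and its image $\xi\in\cC_0$ has codimension at most two.

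Let $D\subseteq\cC_0$ be the closed set where $f$ fails to define a morphism to $U$. It contains $\xi$ and is contained in $\Sigma$. By Step 2 it misses the fibers $\cC_\zeta$. Hence $\xi$ is a generic point of $D$, has codimension exactly two, and lies over a point of codimension one of $\cQ_0$. At that point $\cQ$ is normal of dimension two, and so Cohen-Macaulay. As $\cC$ is smooth over $\cQ$, the ring $B=\cO_{\cC,\xi}$ satisfies (i).

The map $f$ gives the morphisms in (ii). By Step 3, the punctured spectrum of $B/\varpi$ maps to the punctured spectrum of $\cO_{X',\eta}$. Since $B/\varpi$ has depth two, this map comes from a homomorphism $\cO_{X',\eta}\to B/\varpi$. It is local by the choice of $\xi$, and its closed fiber has dimension zero. The source is regular and the target is Cohen-Macaulay of the same dimension, so it is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
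Let $U_m$ be the open subscheme of $\cX\otimes R/\varpi^m$ supported on $U$, and let $j\colon U\to X'$ be the inclusion. There are exact sequences
$$0\to\cO_{X'}\xrightarrow{\ \varpi^m\ }j_*\cO_{U_{m+1}}\to j_*\cO_{U_m}\xrightarrow{\ \partial_m\ }R^1j_*\cO_U=\mathcal H^2_{Z'}(\cO_{X'}).$$
We claim that $\partial_m=0$. As $X'$ is smooth, the last sheaf has no nonzero section supported in codimension $\geq3$. So it is enough to work at a point $\eta\in Z'$ of codimension two, where its stalk is $H^2_\eta(\cO_{X',\eta})$.

Take $B$ as in Proposition~\ref{cover}. A germ $\sigma$ of $j_*\cO_{U_m}$ at $\eta$ pulls back to a function on the punctured spectrum of $B/\varpi^m$. This ring has depth two, so the function lies in $B/\varpi^m$ and lifts to $B/\varpi^{m+1}$. Hence $\partial_m\sigma$ maps to zero in
$$H^2_{\mathfrak m}(B/\varpi)=H^2_\eta(\cO_{X',\eta})\otimes_{\cO_{X',\eta}}B/\varpi.$$
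By faithful flatness, $\partial_m\sigma=0$.

Thus the ringed spaces $(X',j_*\cO_{U_m})$ are compatible flat deformations of $X'$, and they define the required formal scheme. If $H^2(X,\cO_X)=0$, then $H^2(X',\cO_{X'})=0$, because these groups are birational invariants of smooth projective varieties \cite{CR}. An ample line bundle then lifts, and Grothendieck's existence theorem applies.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{maincor}}\label{sec5}

Now let $\phi$ be a $K$-equivalence. We begin by comparing the two hypotheses of Theorem~\ref{main}.

\begin{lemma}
If $E$ is irreducible, then $(*)$ holds.
\end{lemma}
\begin{proof}
The sets $Z=p(E)$ and $Z'=q(E)$ are irreducible. Write $F=\alpha E$ and $q^*H'-p^*H=\beta E$, where $H'$ is the transform of $H$. Then $\alpha,\beta\geq0$. If $\alpha=0$, every curve contracted by $p$ would be contracted by $q$. Then $p$ would be an isomorphism, and so would the small birational morphism $X\to X'$. Thus $\alpha>0$, and likewise $\beta>0$. Now $\beta L+\alpha H\in\Lambda$. So a curve $C$ orthogonal to $\Lambda$ has $L\cdot C<0$, and it lies in the base locus of $|L|$, which is contained in $Z$.
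\end{proof}

From now on we assume $(*)$. Call a closed subset of $Z\times Z$ \textsl{balanced} if $\operatorname{pr}_1^*M-\operatorname{pr}_2^*M$ has degree zero on every curve in it, for all $M\in\Lambda$. A proper scheme mapping to $Z\times Z$ is balanced if its image is. The diagonal is balanced, and so is $E\times_{Z'}E$, by the definition of $\Lambda$. Finite unions, transposes and composites of balanced sets are balanced. For composites, note that a curve in the composite is dominated by a curve in the fiber product.

Let $Z^\nu$ be the normalization of $Z$. A \textsl{family} is a diagram $\mathcal B\leftarrow\mathcal U\to Z^\nu$ of proper $k$-schemes. It is balanced if $\mathcal U\times_{\mathcal B}\mathcal U$ is. We use the following theorem \cite[IV.4.16]{Kollar}, which goes back to \cite{Cam}:

\begin{theorem}[Campana, Koll\'ar]\label{quotient}
Given a family with connected fibers on a normal proper variety $Y$, there are a dense open subset $Y^0\subseteq Y$ and a proper morphism $\pi\colon Y^0\to B$ whose fibers are equivalence classes for the relation generated by the family. Any two points of a fiber are joined by a chain of members of bounded length. \qed
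\end{theorem}

Among the balanced families on $Z^\nu$ with connected fibers, choose one for which $\dim B$ is least, and let $\pi$ be its quotient. The closure of $Y^0\times_BY^0$ is balanced. Call a point of $Z^\nu(\Omega)$ \textsl{general} if it lies in $Y^0$ over the generic point of $B$. A generization of a general point is general.

Suppose that we adjoin another balanced family with connected fibers. By minimality, $B$ is generically finite over the base of the new quotient. Both quotient maps are proper, so they have the same general points. Using Stein factorization, we conclude:
\begin{itemize}
\item[$(\dagger)$] if a connected component of a geometric fiber of a balanced family contains a general point, then it maps into a single fiber of $\pi$.
\end{itemize}

\begin{lemma}\label{general}
Let $(x,y)$ be an $\Omega$-point of a balanced subset $P\subseteq Z^\nu\times Z^\nu$. If $x$ is general, then $y$ is general, and the fields $k(\pi(x))$ and $k(\pi(y))$ have the same algebraic closure in $\Omega$.
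\end{lemma}
\begin{proof}
Choose a flat morphism $\tilde Z\to\bar B$ of projective varieties, with a birational morphism $\tilde Z\to Z^\nu$, which agrees with $\pi$ over the generic point of $B$. By flatness, $\tilde Z\times_{\bar B}\tilde Z$ is the closure of its generic fiber, so it is balanced.

Lift $y$ to a point of $\tilde Z$ over some $b\in\bar B(\Omega)$, and let $\mathcal U\subseteq Z^\nu\times\bar B$ be the closure of $(x,b)$. Then $\mathcal U\times_{\bar B}\mathcal U$ maps into the composite of $P$, of $\tilde Z\times_{\bar B}\tilde Z$, and of the transpose of $P$. So $\mathcal U\to\bar B$ is a balanced family. By $(\dagger)$, the point $\pi(x)$ is algebraic over $k(b)$. As $\pi(x)$ is generic, so is $b$. Hence $y$ is general and $\pi(y)=b$.
\end{proof}

In particular, if one preimage of a point of $Z$ is general, then all of them are. We then call the point of $Z$ general.

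\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cS$ consist of the rational curves $C\subseteq Z_\Omega$ which are dominated by a curve in a fiber of $\pi$ over a geometric generic point of $B$. Every curve in $Z^\nu_\Omega$ dominating $C$ then lies in such a fiber: apply Lemma~\ref{general} to generic points of two curves over $C$. All points of $C$ are general. For $x\in C$, the curve $C\times\{x\}$ lies in a balanced set, so $C$ is orthogonal to $\Lambda$. In particular $K_X\cdot C=0$, which is condition (i) of Theorem~\ref{criterion}.

We check that $\cS$ is stable. Let $C$ specialize to $C_0$ over a DVR $V$, which we are free to extend.

Suppose that the components of $C_0$ belong to $\cS$. Then $C$ is orthogonal to $\Lambda$, so $C\subseteq Z$ by $(*)$. Choose a curve $\tilde C\subseteq Z^\nu$ over $C$. The special fiber of its closure consists of general points, and hence so does the whole closure. Thus $\pi$ maps the complete curve $\tilde C$ into the spectrum of the function field of $B$, and contracts it. So $C\in\cS$.

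Suppose instead that $C\in\cS$ and that $C_0$ meets a member of $\cS$. Choose $\tilde C$ over $C$ in a fiber $\pi^{-1}(b)$. The special fiber of its closure contains a general point. Hence $b$ extends to a $V$-point of $B$ supported at the generic point. Since $\pi$ is proper, the special fiber of the closure lies in one fiber of $\pi$. So the components of $C_0$ belong to $\cS$.

It remains to check condition (ii). There is nothing to prove unless $Z'$ has codimension two, and then $\eta$ is its generic point. A curve $C\subseteq p(q^{-1}(\bar\eta))$ comes from a component of the geometric generic fiber of an irreducible component $E_1$ of $E$ which surjects onto $Z'$. Choose a geometric point of $E$ over the generic point of $Z$, and a point $e_1$ of $E_1$ with the same image in $Z'$. As $E\times_{Z'}E$ is balanced, $p(e_1)$ is general by Lemma~\ref{general}. So the generic point of $p(E_1)$ is general, and with it the generic point of $C$. Apply Lemma~\ref{general} once more, to the generic point and a closed point of a curve over $C$ in $Z^\nu$. It shows that $\pi$ is constant on that curve. Hence $C\in\cS$ if $C$ is rational, and Theorem~\ref{criterion} applies.
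\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The structure sheaf of a deformation of $X$ or $X'$ is the direct image of its restriction to $U$. So $\Def(X)$ and $\Def(X')$ are subfunctors of $\Def(U)$.

Their intersection is closed in each of them. To see this, let $U_A$ be a deformation over an Artin local ring $A$, and let $W\subseteq X'$ be an affine open set. A \v Cech complex of $\cO_{U_A}$ on $U\cap W$ is a bounded complex of flat, hence free, $A$-modules. It is homotopy equivalent to a complex of free modules whose differentials vanish modulo the maximal ideal. The deformation extends over $W$ $\iff$ every function on $W$ lifts to $U_A\cap W$ $\iff$ the first differential of this complex vanishes. The entries of these differentials generate an ideal whose formation commutes with base change.

Let $A$ and $A'$ now denote the miniversal rings of $X$ and $X'$. By the above, there are ideals $\mathfrak a\subseteq A$ and $\mathfrak a'\subseteq A'$ such that $A/\mathfrak a$ and $A'/\mathfrak a'$ are both hulls of $\Def(X)\cap\Def(X')$. Hence $A/\mathfrak a\cong A'/\mathfrak a'$.

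Let $\mathfrak p$ be a prime ideal with $\dim A/\mathfrak p=1$. The normalization $R$ of $A/\mathfrak p$ is a complete DVR with residue field $k$. The induced deformation of $X$ over $R$ is projective because $H^2(X,\cO_X)=0$. By Theorem~\ref{main}, $\mathfrak a\subseteq\mathfrak p$. The intersection of these primes and the maximal ideal is the nilradical, so $\mathfrak a$ is nilpotent. The hypotheses are symmetric in $X$ and $X'$, so $\mathfrak a'$ is nilpotent too. Thus $A_{\rm red}\cong A'_{\rm red}$. Statement (i) follows because formally isomorphic analytic germs are isomorphic \cite{Artin}, and (ii) follows directly from Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{KM92}

\bibitem[Ar68]{Artin} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[Ca81]{Cam} F. Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. \textbf{63} (1981), 187--223.

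\bibitem[CR11]{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

\bibitem[dFH11]{dFH} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011), 97--126.

\bibitem[Dr02]{Dr} V. Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[HW20]{HW} C. Hacon and J. Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, arXiv:2009.02631.

\bibitem[Hu99]{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem[Ka22]{Kan} A. Kanemitsu, \emph{Mukai pairs and simple $K$-equivalence}, Math. Z. \textbf{302} (2022).

\bibitem[Ko96]{Kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

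\bibitem[KM92]{KM} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[Li19]{Li} D. Li, \emph{On certain $K$-equivalent birational maps}, Math. Z. \textbf{291} (2019).

\bibitem[LS12]{LS} C. Liedtke and M. Satriano, \emph{On the birational nature of lifting}, arXiv:1202.2942.

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Wa02]{Wang} C.-L. Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\end{thebibliography}
\end{document}
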